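\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\lev}{\mathsf{lev}}

\title[Restrictions of Bott--Samelson distributions]
{Restrictions of Bott--Samelson distributions:\\ recovering commutation classes at a single parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reduced word in the symmetric group defines a probability distribution on permutations, which depends on a parameter $q$ and counts points of a Bott--Samelson variety. Li, Yin, Yu and Zeng proved that these distributions, taken together for all positive integers $q$, determine the commutation class of the word. They asked whether two different classes can have the same distribution at one positive integer $q$. We show that this never happens, even for real $q>0$. In fact, the class of a reduced word for $w$ is determined by the probabilities of $\ell(w)$ explicit events, one for each inversion. At $q=1$, it follows that the product of the elements $1+s_i$ along a reduced word determines the word up to commutations.
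\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the information about a \defn{reduced word} $R=i_1i_2\cdots i_\ell$ in the symmetric group $S_n$ that is retained by the \defn{Bott--Samelson element}
\begin{equation}
\label{equation.BS}
  B_R(q)=(1+T_{i_1})(1+T_{i_2})\cdots(1+T_{i_\ell})
\end{equation}
of the Hecke algebra, once the parameter $q$ has been given a numerical value.

The coefficients of $B_R(q)$ count points in the fibers of the Bott--Samelson resolution over a field with $q$ elements, and Deodhar~\cite{Deodhar.1990} described them in terms of subwords of $R$. After normalization they form a probability distribution $\PP_{R,q}$ on $S_n$, the \defn{Bott--Samelson distribution}. Commuting two letters of $R$ leaves $B_R(q)$ unchanged. The elements $1+T_i$ do not satisfy the braid relations, so one may hope to recover the \defn{commutation class} of $R$ from $\PP_{R,q}$.

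Li, Yin, Yu and Zeng~\cite{LYYZ.2026} proved that the whole family of distributions $\PP_{R,q}$, for $q=1,2,3,\ldots$, determines the commutation class. In~\cite[Question~5.1]{LYYZ.2026}, they asked whether two reduced words of one permutation, from different classes, can have the same distribution at a single positive integer $q$. They singled out the case $q=1$, where~\eqref{equation.BS} becomes the element
\begin{equation}
\label{equation.group algebra}
  (1+s_{i_1})(1+s_{i_2})\cdots(1+s_{i_\ell})\in\mathbb{Z}[S_n].
\end{equation}
There are two difficulties. Fixing $q$ discards the grading on the coefficients, and the factors $1+T_i$ are zero divisors, so common letters cannot be cancelled.

We answer the question in the negative: every single real $q>0$ separates commutation classes (see Theorem~\ref{theorem.main}). The proof treats $\PP_{R,q}$ as the outcome of a random process on the wiring diagram of $R$. Conditioning on a suitable event deletes all wires except those that form a triangle with a chosen pair. Among the remaining wires, the probability that the smallest entry returns to its starting place then locates the crossing of that pair.

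In \S\ref{section.background}, we recall wiring diagrams and Bott--Samelson distributions. In \S\ref{section.main}, we state and prove the main theorem. In \S\ref{section.applications}, we apply it to the group algebra and to Bott--Samelson varieties, and we discuss its hypotheses.

\section{Reduced words and Bott--Samelson distributions}
\label{section.background}

We begin by fixing conventions and recalling two standard facts.

\subsection{Wiring diagrams}
\label{ss.wiring}

Permutations are written in one-line notation, so that right multiplication by $s_i$ swaps the entries in positions $i$ and $i+1$. Let $R=i_1\cdots i_\ell$ be a reduced word for $w=s_{i_1}\cdots s_{i_\ell}$. Start with $12\cdots n$ and apply the letters of $R$ from left to right. The trajectory of the value $x$ is the \defn{wire} $x$. A letter that swaps wires $x$ and $y$ is the \defn{crossing} $\{x,y\}$, and its \defn{level} is the value of that letter.

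An \defn{inversion} of $w$ is a pair of values $(a,c)$ with $a<c$ such that $c$ precedes $a$ in $w$. Since $R$ is reduced, two wires cross once if they form an inversion and never otherwise. At a crossing, the larger wire moves left and the smaller wire moves right.

For $Y\subseteq[n]$, let $w|_Y$ be obtained from $w$ by erasing the values outside $Y$. The crossings of $R$ with both wires in $Y$, taken in order, form a reduced word $R|_Y$ for $w|_Y$, called the \defn{restriction} of $R$ to $Y$. We identify $Y$ with $\{1,\ldots,|Y|\}$ in the order-preserving way whenever convenient.

\subsection{Commutation classes}
\label{ss.commutation}

We write $R\sim R'$ if $R'$ is obtained from $R$ by repeatedly interchanging adjacent letters $i,j$ with $|i-j|>1$. Two consecutive letters of a reduced word can be interchanged exactly when their crossings have no wire in common.

\begin{definition}
A \defn{triangle} of $w$ is a triple of values $a<b<c$ that appear in $w$ in the order $c,b,a$. In a reduced word for $w$, its three crossings occur in one of the orders
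\[
  \{a,b\},\ \{a,c\},\ \{b,c\}\qquad\text{or}\qquad \{b,c\},\ \{a,c\},\ \{a,b\}.
\]
This order is the \defn{orientation} of the triangle.
\end{definition}

\begin{remark}
\label{remark.forced}
Consider two crossings $\{x,y\}$ and $\{x,z\}$ on a common wire. If $x,y,z$ do not form a triangle, then $w|_{\{x,y,z\}}$ has only one reduced word, so the order of these crossings depends only on $w$. If they do form a triangle, the order is determined by its orientation.
\end{remark}

The next lemma is well known; see~\cite{MS.1989,Ziegler.1993} for the longest permutation and~\cite{GL.2002} for the general case. We include the short proof.

\begin{lemma}
\label{lemma.orientation}
Two reduced words $R,R'$ for $w$ satisfy $R\sim R'$ if and only if every triangle of $w$ has the same orientation in both.
\end{lemma}

\begin{proof}
A commutation does not change any orientation. Conversely, suppose that all orientations agree. By Remark~\ref{remark.forced}, any two crossings with a common wire occur in the same order in $R$ and $R'$. Hence the first crossing of $R$ shares no wire with any crossing that precedes it in $R'$, and it can be commuted to the front of $R'$. Repeating this with the later crossings of $R$ transforms $R'$ into $R$.
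\end{proof}

\subsection{Bott--Samelson distributions}
\label{ss.distribution}

Fix a real number $q>0$. The \defn{Hecke algebra} $H_n(q)$ has a basis $\{T_u\mid u\in S_n\}$. With $T_i=T_{s_i}$, its multiplication is given by
\[
  T_uT_i=\begin{cases}T_{us_i}&\text{if $\ell(us_i)>\ell(u)$,}\\ (q-1)T_u+qT_{us_i}&\text{if $\ell(us_i)<\ell(u)$.}\end{cases}
\]

\begin{definition}
\label{definition.distribution}
Let $R$ be a word of length $\ell$ and write $B_R(q)=\sum_u c_R(u)T_u$. The \defn{Bott--Samelson distribution} of $R$ is
\[
  \PP_{R,q}(u)=\frac{q^{\ell(u)}c_R(u)}{(1+q)^{\ell}}\qquad\text{for $u\in S_n$.}
\]
\end{definition}

When $q$ is a prime power, this is the proportion of $\mathbb{F}_q$-points of the Bott--Samelson variety of $R$ that map to the Schubert cell of $u$. Throughout, we set
\[
  p=\frac{q}{1+q}\qquad\text{and}\qquad \rho=p(1-p)=\frac{q}{(1+q)^2}.
\]
Multiplication in the Hecke algebra can be read as a Markov chain, as in~\cite{DR.2000,Bufetov.2020}. We use the following form of this idea.

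\begin{lemma}
\label{lemma.process}
Start with $12\cdots n$ and read $R$ from left to right. At a letter $i$, put the entries in positions $i$ and $i+1$ in decreasing order with probability $p$ and in increasing order with probability $1-p$, independently of all earlier choices. The resulting permutation has distribution $\PP_{R,q}$.
\end{lemma}

\begin{proof}
Put $t_u=q^{-\ell(u)}T_u$, so that $B_R(q)/(1+q)^\ell=\sum_u\PP_{R,q}(u)\,t_u$. If $\ell(us_i)>\ell(u)$, the multiplication rule gives
\[
  t_u\,\frac{1+T_i}{1+q}=t_{us_i}\,\frac{1+T_i}{1+q}=(1-p)\,t_u+p\,t_{us_i}.
\]
These are the stated transition probabilities.
\end{proof}

We call this process the \defn{shuffle along $R$} and denote its outcome by $\pi$. We reserve the word \defn{entry} for a value moving under the shuffle. Thus the wire $x$ is deterministic, whereas the entry $x$ is random.

\begin{remark}
\label{remark.one particle}
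The position of the entry $1$ is itself a Markov chain. If it is $i$ or $i+1$ when the letter $i$ is read, it becomes $i+1$ with probability $p$ and $i$ with probability $1-p$. Otherwise it does not change.
\end{remark}

\section{Recovering the commutation class}
\label{section.main}

In \S\ref{ss.statement}, we attach an event to each inversion and state Theorem~\ref{theorem.main}. The proof occupies \S\ref{ss.proof}.

\subsection{Characterization of commutation classes}
\label{ss.statement}

\begin{definition}
\label{definition.box}
Let $(a,c)$ be an inversion of $w$.
\begin{enumerate}
\item The \defn{box} $\Bx(a,c)$ consists of $a$, $c$, and all $b$ such that $a<b<c$ is a triangle of $w$.
\item The \defn{return event} $E_{a,c}$ is the set of $\pi\in S_n$ such that
\[
  \pi^{-1}(a)=w^{-1}(c)\qquad\text{and}\qquad \pi^{-1}(x)=w^{-1}(x)\quad\text{for all $x\notin\Bx(a,c)$.}
\]
\end{enumerate}
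\end{definition}

Equivalently, $\Bx(a,c)$ is the set of values $b$ with $a\leqslant b\leqslant c$ and $w^{-1}(c)\leqslant w^{-1}(b)\leqslant w^{-1}(a)$. The event $E_{a,c}$ says that the entries outside the box end where their wires do, and that $a$ ends to the left of all other entries of the box. Both notions depend only on $w$.

\begin{theorem}
\label{theorem.main}
Let $q>0$ be a real number, and let $R$ and $R'$ be reduced words for $w\in S_n$. The following are equivalent:
\begin{enumerate}
\item $R\sim R'$;
\item $\PP_{R,q}=\PP_{R',q}$;
\item $\PP_{R,q}(E_{a,c})=\PP_{R',q}(E_{a,c})$ for every inversion $(a,c)$ of $w$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) answers~\cite[Question~5.1]{LYYZ.2026}. Our proof does not use the result of~\cite{LYYZ.2026} for varying $q$.

\begin{example}
\label{example.4231}
Let $w=4231$ and $q=1$. Here $\Bx(1,4)=\{1,2,3,4\}$, and $E_{1,4}$ is the event $\pi(1)=1$. There are three commutation classes, and this event separates them:
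\[
\begin{array}{c|ccc}
  R & 32123 & 13213 & 12321\\ \hline
  \text{level of $\{1,4\}$} & 1 & 2 & 3\\
  \PP_{R,1}(E_{1,4}) & 1/2 & 3/8 & 11/32
\end{array}
\]
\end{example}

\subsection{Proof of Theorem~\ref{theorem.main}}
\label{ss.proof}

We fix $q>0$ and abbreviate $\PP_{R,q}$ to $\PP_R$. The \defn{return probability} of a reduced word $R$ is
\[
  \ret(R)=\PP_R\bigl(\pi(1)=1\bigr).
\]
The argument has three steps.
\begin{enumerate}
\item In \S\ref{sss.restriction}, we show that $\PP_R(E_{a,c})$ is the return probability of $R|_{\Bx(a,c)}$, up to a factor that depends only on $w$, $(a,c)$ and $q$.
\item In \S\ref{sss.sliding}, we compare the return probabilities of two words that differ only in the location of the crossing of their two outer wires.
\item In \S\ref{sss.conclusion}, we find a box on which two inequivalent words differ in exactly this way.
\end{enumerate}

\subsubsection{Restriction to a box}
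\label{sss.restriction}

A wire is \defn{left-moving} if it crosses only smaller wires, and \defn{right-moving} if it crosses only larger wires. It is \defn{monotone} if one of these holds. Our first lemma says that an entry which falls behind a monotone wire cannot catch up. It is analogous to the uniqueness of extremal paths in the planar networks of total positivity; compare~\cite{BFZ.1996}.

\begin{lemma}
\label{lemma.barrier}
Let $x$ be a left-moving wire of $R$, and consider any moment of the shuffle along $R$.
\begin{enumerate}
\item An entry strictly to the right of wire $x$ remains strictly to its right.
\item An entry in the position of wire $x$ ends in the final position of that wire if and only if it moves left at every remaining crossing of the wire. In that case it stays on the wire, and no other letter touches it.
\end{enumerate}
The same statements hold for a right-moving wire, with left and right interchanged.
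\end{lemma}

\begin{proof}
While wire $x$ is in position $r$, the letter $r$ does not occur, since it would move the wire to the right. So no entry passes from a position greater than $r$ to a position at most $r$. As $r$ never increases, (1) follows.

For the same reason, the only letters that touch position $r$ are the crossings of wire $x$. If an entry on the wire fails to move at one of them, it is left strictly to the right of the wire, and (1) applies. This proves (2). The right-moving case is symmetric.
\end{proof}

\begin{lemma}
\label{lemma.deletion}
Let $x$ be a monotone wire of $R$ with $d$ crossings, and put $Y=[n]\setminus\{x\}$. Then the event $\pi^{-1}(x)=w^{-1}(x)$ has probability $p^d$. Conditioned on this event, $\pi|_Y$ has distribution $\PP_{R|_Y}$.
\end{lemma}

\begin{proof}
We treat the case that $x$ is left-moving; the other case is symmetric. The entry $x$ starts on wire $x$. By Lemma~\ref{lemma.barrier}(2), the event occurs exactly when this entry moves left at all $d$ crossings of the wire. The entries larger than $x$ start to the right of the wire and remain there by Lemma~\ref{lemma.barrier}(1). So, as long as the entry $x$ is on its wire, its left neighbor is smaller than $x$.

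It follows that the event occurs exactly when the decreasing order is chosen at each of these $d$ letters. This has probability $p^d$ and is independent of the choices at all other letters.

On this event, the $d$ crossings of wire $x$ do not change the relative order of the entries in $Y$. Every other letter acts on two entries of $Y$. After erasing $x$, their positions are those specified by the corresponding letter of $R|_Y$, because the entry $x$ and the wire $x$ occupy the same position. Hence the entries of $Y$ perform the shuffle along $R|_Y$.
\end{proof}

\begin{proposition}
\label{proposition.restriction}
Let $R$ be a reduced word for $w$, let $(a,c)$ be an inversion of $w$, and put $D=\Bx(a,c)$. Then
\[
  \PP_R(E_{a,c})=p^{\ell(w)-\ell(w|_D)}\,\ret(R|_D).
\]
\end{proposition}

\begin{proof}
We claim that whenever $D\subsetneq Y\subseteq[n]$, the word $R|_Y$ has a monotone wire outside $D$. The largest element of $Y$ and the first value in $w|_Y$ are left-moving. The smallest element of $Y$ and the last value in $w|_Y$ are right-moving. Suppose that all four lie in $D$. Then every element of $Y$ lies weakly between $a$ and $c$, both in value and in position in $w$. This gives $Y=D$, a contradiction, and proves the claim.

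We may therefore delete the wires outside $D$ one at a time, applying Lemma~\ref{lemma.deletion} at each step. Suppose that the previously deleted entries are in the same positions in $\pi$ as in $w$. Then the next entry has the same position in the two restricted permutations if and only if it has the same position in $\pi$ and $w$. So the successive events together say that $\pi^{-1}(x)=w^{-1}(x)$ for all $x\notin D$.

Each crossing with a wire outside $D$ is deleted exactly once. Thus this combined event has probability $p^{\ell(w)-\ell(w|_D)}$, and conditioned on it, $\pi|_D$ has distribution $\PP_{R|_D}$. The leftmost position remaining for the entries of $D$ is $w^{-1}(c)$. Hence the last condition in the definition of $E_{a,c}$ says that the smallest entry $a$ comes first in $\pi|_D$.
\end{proof}

\begin{example}
Let $w=4321$ and $R=121321$. Then $\Bx(1,3)=\{1,2,3\}$, and the restriction of $R$ to this box is $121$. The event $E_{1,3}$ says that $\pi$ begins with $41$, and
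\[
  \PP_R(E_{1,3})=p^3\,\ret(121)=p^3(1-p)(1-p^2).
\]
\end{example}

\subsubsection{Sliding the outer crossing}
\label{sss.sliding}

In this subsection, $v\in S_m$ is a permutation with $m\geqslant 2$, $v(1)=m$ and $v(m)=1$. The restriction of $w$ to any box has this form. In a reduced word for $v$, wire $1$ is right-moving, wire $m$ is left-moving, and each of them crosses all other wires. We call the triangles $1<b<m$ the \defn{outer triangles}.

For a reduced word $R$ of $v$, let $\lev(R)$ be the level of the crossing $\{1,m\}$, and set
\[
  A(R)=\bigl\{b\mid 1<b<m \text{ and $\{1,b\}$ precedes $\{1,m\}$ in $R$}\bigr\}.
\]
The set $A(R)$ records the orientations of the outer triangles. Since wire $1$ moves one step right at each crossing,
\begin{equation}
\label{equation.level}
  \lev(R)=|A(R)|+1.
\end{equation}

\begin{definition}
Two reduced words for $v$ are \defn{aligned} if every triangle that is not outer has the same orientation in both.
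\end{definition}

By Remark~\ref{remark.forced}, aligned words have the following property:
\begin{equation}
\label{equation.aligned}
\text{$\{x,y\}$ and $\{x,z\}$ occur in the same order in both words, unless $\{1,m\}\subseteq\{x,y,z\}$.}
\end{equation}

\begin{lemma}
\label{lemma.slide}
Let $R$ and $R'$ be aligned reduced words for $v$.
\begin{enumerate}
\item One of the sets $A(R)$ and $A(R')$ contains the other.
\item Suppose that $A(R)\subsetneq A(R')$, and put $h=\lev(R)$. Then
\[
  R\sim U\;(h+1)\,h\,(h+1)\;V
\]
for some words $U$ and $V$, where the three middle letters are the crossings $\{b,m\}$, $\{1,m\}$, $\{1,b\}$ for some $b\in A(R')\setminus A(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\{2,\ldots,m-1\}$. By~\eqref{equation.aligned}, wire $1$ meets the wires of $M$ in the same order in $R$ and $R'$. Both $A(R)$ and $A(R')$ are initial segments of this order, which proves (1).

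Likewise, wire $m$ meets the wires of $M$ in the same order in both words. In $R$, the wires it meets before wire $1$ are those of $M\setminus A(R)$. So $M\setminus A(R')\subsetneq M\setminus A(R)$ are initial segments of this order. Let $b$ be the last element of $M\setminus A(R)$. Then $b\in A(R')\setminus A(R)$. We make three observations about $R$.

First, wire $m$ has no crossing between $\{b,m\}$ and $\{1,m\}$, by the choice of $b$.

Second, wire $b$ has no crossing between $\{b,m\}$ and $\{1,b\}$. Such a crossing would have the form $\{b,x\}$ with $x\in M$. By~\eqref{equation.aligned}, it would also follow $\{b,m\}$ and precede $\{1,b\}$ in $R'$. But $\{1,b\}$ precedes $\{b,m\}$ in $R'$, since $b\in A(R')$.

Third, wire $1$ has no crossing between $\{1,m\}$ and $\{1,b\}$. Indeed, just after $\{b,m\}$, wire $b$ is immediately to the right of wire $m$. By the first two observations, neither moves before $\{1,m\}$. So just after $\{1,m\}$, the positions $h,h+1,h+2$ hold the wires $m,1,b$. Wire $b$ stays in position $h+2$ until it meets wire $1$, and wire $1$ can only move right. Hence the next crossing of wire $1$ is $\{1,b\}$.

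By the first two observations, $\{b,m\}$ can be commuted to the right until it is adjacent to $\{1,m\}$. By the last two, $\{1,b\}$ can be commuted to the left until it is adjacent to $\{1,m\}$. The levels of the three crossings are $h+1,h,h+1$, which proves (2).
\end{proof}

We now compute the effect of the braid move provided by Lemma~\ref{lemma.slide}.

\begin{lemma}
\label{lemma.braid}
Let
\[
  R=U\;(h+1)\,h\,(h+1)\;V\qquad\text{and}\qquad R^+=U\;h\,(h+1)\,h\;V
\]
be reduced words for $v$ in which the three middle letters are the crossings of an outer triangle. Then
\[
  \ret(R)-\ret(R^+)=p\rho^h.
\]
\end{lemma}

\begin{proof}
We follow the entry $1$, using Remark~\ref{remark.one particle}. Let $f(i)$ be the probability that it is in position $i$ after $U$. Let $g(j)$ be the probability that it ends in position $1$ if it is in position $j$ just before $V$. These functions are the same for $R$ and $R^+$.

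After $U$, the right-moving wire $1$ is in position $h$ and has made $h-1$ crossings. Just before $V$, the left-moving wire $m$ is in position $h$ and has $h-1$ crossings remaining. Applying Lemma~\ref{lemma.barrier} to wire $1$ in $U$ and to wire $m$ in $V$ gives
\[
  f(h)=p^{h-1},\qquad g(h)=(1-p)^{h-1},\qquad f(i)=g(i)=0\quad\text{for $i>h$.}
\]

The three middle letters touch only the positions $h,h+1,h+2$. Therefore
\[
  \ret(R)=\sum_{i<h}f(i)g(i)+\rho^{h-1}\kappa
  \qquad\text{and}\qquad
  \ret(R^+)=\sum_{i<h}f(i)g(i)+\rho^{h-1}\kappa^+,
\]
where $\kappa$ and $\kappa^+$ are the probabilities that the middle letters of $R$ and $R^+$, respectively, take the entry $1$ from position $h$ back to position $h$.

For the letters $(h+1)\,h\,(h+1)$, the entry must stay in place at the letter $h$, so $\kappa=1-p$. For the letters $h\,(h+1)\,h$, the entry reaches position $h+2$ after two letters with probability $p^2$, and then it cannot return. Otherwise it is in position $h$ or $h+1$, and the last letter puts it in position $h$ with probability $1-p$. So $\kappa^+=(1-p^2)(1-p)$. Hence $\kappa-\kappa^+=p^2(1-p)=p\rho$, and the lemma follows.
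\end{proof}

\begin{proposition}
\label{proposition.return}
Let $R$ and $R'$ be aligned reduced words for $v$, with $h=\lev(R)\leqslant h'=\lev(R')$. Then
\begin{equation}
\label{equation.return}
  \ret(R)-\ret(R')=p\sum_{j=h}^{h'-1}\rho^{j}.
\end{equation}
Moreover, $h=h'$ if and only if $R\sim R'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma.slide}(1) and~\eqref{equation.level}, we have $A(R)\subseteq A(R')$, with equality if and only if $h=h'$. Since the words are aligned, Lemma~\ref{lemma.orientation} shows that this equality is equivalent to $R\sim R'$. In that case both sides of~\eqref{equation.return} vanish.

Now let $h<h'$ and proceed by induction on $h'-h$. Commutations do not change the return probability, so we may assume that $R$ has the form in Lemma~\ref{lemma.slide}(2). Let $R^+$ be as in Lemma~\ref{lemma.braid}. The braid move reverses the outer triangle $1<b<m$ and no other triangle. Thus $R^+$ is aligned with $R'$, and $\lev(R^+)=h+1$. Adding the identity of Lemma~\ref{lemma.braid} to the identity~\eqref{equation.return} for $R^+$ and $R'$ completes the induction.
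\end{proof}

In Example~\ref{example.4231}, we have $p=1/2$ and $\rho=1/4$. The successive differences there are $1/8=p\rho$ and $1/32=p\rho^2$, in agreement with~\eqref{equation.return}.

\subsubsection{Conclusion of the proof}
\label{sss.conclusion}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Since $T_iT_j=T_jT_i$ for $|i-j|>1$, (1) implies (2). Clearly (2) implies (3). It remains to show that (3) fails when $R\not\sim R'$.

By Lemma~\ref{lemma.orientation}, some triangle has different orientations in $R$ and $R'$. Choose such a triangle $a<b<c$ with $c-a$ minimal, and put $D=\Bx(a,c)$. A triangle $x<y<z$ contained in $D$ has $z-x<c-a$, unless $x=a$ and $z=c$. Restriction preserves orientations, so $R|_D$ and $R'|_D$ are aligned. They are not commutation equivalent, because they orient $a<b<c$ differently.

Let $h=\lev(R|_D)$ and $h'=\lev(R'|_D)$. By Proposition~\ref{proposition.return} we have $h\neq h'$, and we may assume $h<h'$. Propositions~\ref{proposition.restriction} and~\ref{proposition.return} now give
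\begin{equation}
\label{equation.final}
  \PP_R(E_{a,c})-\PP_{R'}(E_{a,c})
  =p^{\ell(w)-\ell(w|_D)+1}\,\rho^{h}\bigl(1+\rho+\cdots+\rho^{h'-h-1}\bigr).
\end{equation}
The right-hand side is positive, since $0<p<1$. So (3) fails.
\end{proof}

\section{Applications}
\label{section.applications}

\subsection{The Hecke algebra and the group algebra}

Theorem~\ref{theorem.main} can be stated directly for Bott--Samelson elements. The two words need not be assumed to represent the same permutation.

\begin{corollary}
\label{corollary.Hecke}
Let $q>0$, and let $R$ and $R'$ be reduced words in $S_n$. Then $B_R(q)=B_{R'}(q)$ in $H_n(q)$ if and only if $R\sim R'$. In particular, the product~\eqref{equation.group algebra} determines the commutation class of $R$.
\end{corollary}

\begin{proof}
If $R$ is a reduced word for $w$, then $B_R(q)$ is $T_w$ plus a combination of the $T_u$ with $\ell(u)<\ell(w)$. So $B_R(q)=B_{R'}(q)$ forces $R$ and $R'$ to represent the same permutation. By Definition~\ref{definition.distribution} their distributions agree, and Theorem~\ref{theorem.main} gives $R\sim R'$. The converse is clear.
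\end{proof}

\subsection{Bott--Samelson varieties}

Taking $q$ to be a prime power shows that point counts over one finite field suffice. For example, one may use the field with two elements.

\begin{corollary}
Fix a finite field $\mathbb{F}_q$, and let $R$ and $R'$ be reduced words for $w\in S_n$. Suppose that their Bott--Samelson varieties have the same number of $\mathbb{F}_q$-points over each Schubert cell. Then $R\sim R'$.
\end{corollary}

\subsection{The hypotheses}

We close with two remarks on the scope of Corollary~\ref{corollary.Hecke}.

\begin{remark}
Both sides of~\eqref{equation.final} are rational functions of $q$ whose only possible pole is $q=-1$. The identity therefore holds for all complex $q\neq-1$. It follows that Corollary~\ref{corollary.Hecke} holds for every complex $q\neq 0,-1$ such that $q/(1+q)^2$ is not a primitive $d$-th root of unity with $2\leqslant d\leqslant n-2$. Some restriction on $q$ is necessary, since
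\[
  B_{121}(q)-B_{212}(q)=q\,(T_1-T_2)
\]
vanishes at $q=0$. We make no claim about the other excluded values.
\end{remark}

\begin{remark}
The words must be reduced. Let $e=(1+T_1)(1+T_3)\in H_4(q)$, with $q>0$. The space $eH_4(q)e$ is spanned by the sums $\sum_{u\in C}T_u$ over the three double cosets $C$ of $S_2\times S_2$ in $S_4$. Each of these double cosets is closed under inversion. So the anti-automorphism $T_u\mapsto T_{u^{-1}}$ fixes $eH_4(q)e$ pointwise; this is Gelfand's classical argument. Hence the word
\[
  13\;2\;13\;212\;13
\]
has the same Bott--Samelson element as its reverse. The two words are not commutation equivalent, since their subwords in the letters $2$ and $3$ are $323223$ and $322323$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BFZ.1996}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky.
Parametrizations of canonical bases and totally positive matrices.
\emph{Adv. Math.}, 122:49--149, 1996.

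\bibitem{Bufetov.2020}
A.~Bufetov.
Interacting particle systems and random walks on Hecke algebras.
Preprint, arXiv:2003.02730, 2020.

\bibitem{Deodhar.1990}
V.~V. Deodhar.
A combinatorial setting for questions in Kazhdan--Lusztig theory.
\emph{Geom. Dedicata}, 36:95--119, 1990.

\bibitem{DR.2000}
P.~Diaconis and A.~Ram.
Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke algebra techniques.
\emph{Michigan Math. J.}, 48:157--190, 2000.

\bibitem{GL.2002}
R.~M. Green and J.~Losonczy.
Freely braided elements in Coxeter groups.
\emph{Ann. Comb.}, 6:337--348, 2002.

\bibitem{LYYZ.2026}
J.~Li, H.~Yin, W.~Yu, and S.~Zeng.
Random permutations from Bott--Samelson varieties.
Preprint, arXiv:2605.26009, 2026.

\bibitem{MS.1989}
Yu.~I. Manin and V.~V. Schechtman.
Arrangements of hyperplanes, higher braid groups and higher Bruhat orders.
In \emph{Algebraic Number Theory}, Adv. Stud. Pure Math. 17, pages 289--308. Academic Press, 1989.

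\bibitem{Ziegler.1993}
G.~M. Ziegler.
Higher Bruhat orders and cyclic hyperplane arrangements.
\emph{Topology}, 32:259--279, 1993.

\end{thebibliography}

\end{document}
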